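\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Thm}[Prop]{Theorem}
\newtheorem{Lem}[Prop]{Lemma}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Q}[Prop]{Question}
\newtheorem{Fact}[Prop]{Fact}

\begin{document}

\title[Formal Semigroups and Optimal Cobordisms]{Formal Semigroups and Optimal Cobordisms to Nonalgebraic $L$-space Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formal semigroup of an $L$-space knot obstructs cobordisms whose genus is the difference of the genera of their ends. We prove that the obstruction is complete, in nonnegative expected dimension, for cobordisms from any connected sum of algebraic knots to any $L$-space iterated torus knot of affine type. These targets include all nonalgebraic $L$-space cables of torus knots. For the $(p,p+1)$-cables of the trefoil the obstruction vanishes in this whole range, which never happens for an algebraic target of large genus. The proof uses the Abhyankar--Moh semigroup of a curve with one place at infinity and Taubes' existence theorem for pseudoholomorphic curves.
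\end{abstract}

\maketitle

\section{Introduction}

Consider an iterated torus knot $L=(((T_{p_1,q_1})_{p_2,q_2})\cdots)_{p_m,q_m}$ with all $p_i\geqslant2$, all $q_i>0$ and $q_1\geqslant2$. It is algebraic, that is, the link of a plane curve singularity, exactly when $q_{i+1}>p_iq_ip_{i+1}$ for every $i$~\cite{EN}. We say that $L$ is \emph{of affine type} if $q_{i+1}<p_iq_ip_{i+1}$ for every $i$. Torus knots satisfy both conditions vacuously, and every nonalgebraic positive cable of a torus knot is of affine type.

Wang~\cite{Wang} attached to each $L$-space knot $K$ its formal semigroup $S_K\subset\mathbb{Z}_{\geqslant0}$, defined by $\sum_{s\in S_K}t^s=\Delta_K(t)/(1-t)$. He used it to prove that the $L$-space knots $J_k=(T_{2,3})_{k,2k-1}$, $k\geqslant3$, are independent in the smooth concordance group modulo the subgroup $\mathcal{C}_A$ generated by algebraic knots. In that work, as in~\cite{BCG,deformation,rational}, the semigroup shows that certain surfaces do not exist. In this paper we prove a converse.

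Let $d(K,L)=g_4(L\#-K)$ be the smooth cobordism distance. If $K$ and $L$ are connected sums of $L$-space knots, the $\tau$ invariant gives $d(K,L)\geqslant g(L)-g(K)$~\cite{tau,Lknot}. A cobordism from $K$ to $L$ of genus $g(L)-g(K)$ is called \emph{optimal}. Such cobordisms are the smooth counterpart of adjacencies of singularities~\cite{Feller}. Write
$$R_K(x)=\#(S_K\cap[0,x)),\qquad \kappa(L)=p_mq_m-g(L),$$
and extend $\kappa$ additively to connected sums of iterated torus knots. We prove the following:

\begin{Thm}\label{main}
Let $L$ be an $L$-space iterated torus knot of affine type. Let $K=K_1\#\cdots\#K_s$ be a connected sum of nontrivial algebraic knots with $\kappa(K)\leqslant\kappa(L)$. There is an optimal cobordism from $K$ to $L$ if and only if
\begin{equation}\label{semi}
R_L(x_1+\cdots+x_s)\leqslant R_{K_1}(x_1)+\cdots+R_{K_s}(x_s)\quad\text{for all }x_1,\cdots,x_s\in\mathbb{Z}_{\geqslant0}.
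\end{equation}
\end{Thm}

The number $\kappa(L)-\kappa(K)$ is the expected complex dimension of the space of curves through a point that occurs in the proof. No restriction is placed on the multiplicities, on the number of cablings, or on $s$.

For one family of nonalgebraic knots, condition~\eqref{semi} turns out to be automatic.

\begin{Thm}\label{universal}
Let $M_p=(T_{2,3})_{p,p+1}$, $p\geqslant2$. Every connected sum $K$ of algebraic knots with $\kappa(K)\leqslant\kappa(M_p)=p(p+1)/2$ has an optimal cobordism to $M_p$.
\end{Thm}

No algebraic knot of large genus has this property (Proposition~\ref{noalg}). By passing through $M_p$, however, we can estimate the slice genus of every element of $\mathcal{C}_A$. Let $\pi(K)=\kappa(K)-g(K)$. This is the sum of the multiplicities in the resolution of $K$; for example, $\pi(T_{a,b})=a+b-1$.

\begin{Cor}\label{CA}
If $K$ and $K'$ are connected sums of algebraic knots, then
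$$0\leqslant d(K,K')-|g(K)-g(K')|\leqslant4\max\{\pi(K),\pi(K')\}.$$
\end{Cor}

For two torus knots, an estimate of this shape is due to Baader~\cite{Baader}. For Wang's knots, Theorem~\ref{main} gives exact answers such as the next one.

\begin{Cor}\label{Jk}
Let $k\geqslant20$ and $n\geqslant2$. There is an optimal cobordism from $T_{n,n+1}$ to $J_k$ if and only if $3n\leqslant4k$.
\end{Cor}

The necessity of~\eqref{semi} is not new. It is the semicontinuity of semigroups of Borodzik and Livingston~\cite{deformation}, in the cobordism form due to Bodn\'ar, Celoria and Golla~\cite{BCG}. Criteria for optimal cobordisms between torus knots of small braid index were obtained by Feller~\cite{Feller} and by Feller and Krcatovich~\cite{FK}, using braids. Our strategy comes instead from symplectic embeddings. It follows McDuff's theorem on ellipsoids~\cite{Hofer} and its extension by Cristofaro-Gardiner~\cite{CG}, where a comparison of two sequences is turned into positivity of a class in a rational surface. Relations between such questions and singular symplectic curves appear in~\cite{EG,MO,Opshtein}.

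Theorem~\ref{main} does not settle the general problem. It does not compute $d(K,L)$ when~\eqref{semi} fails, it gives no existence statement when $\kappa(K)>\kappa(L)$, and it does not cover algebraic targets with several Puiseux pairs.

\section{Formal Semigroups and Plane Curves}

\subsection{Semigroups of algebraic knots}

Let $K$ be the link of a singular branch at the origin of $\mathbb{C}^2$. Then $S_K$ is the set of finite intersection multiplicities of the branch with germs of holomorphic functions~\cite{Wall}. Take the minimal sequence of blow-ups after which the total transform of the branch has normal crossings. Let $m_1,\cdots,m_r$ be the multiplicities of the branch at the centers, including the final $1$'s. Let $E_i$ be the total transform of the $i$th exceptional curve.

The strict transform of the branch meets the exceptional divisor once, transversally, on the last exceptional curve. Thus $K$ is a meridian of that curve in the boundary of a regular neighborhood of the exceptional divisor. The standard formulas $\sum m_i^2=p_mq_m$ and $\sum m_i(m_i-1)=2g(K)$ (see~\cite{EN,Wall}) give
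\begin{equation}\label{kappa}
\kappa(K)=\sum_i\frac{m_i(m_i+1)}{2},\qquad\pi(K)=\sum_im_i.
\end{equation}
For a connected sum we list the multiplicities of all the summands together, so that~\eqref{kappa} remains true.

\begin{Lem}\label{local}
If $K$ is an algebraic knot and $b_1,\cdots,b_r\in\mathbb{Z}_{\geqslant0}$, then $R_K(\sum m_ib_i)\leqslant\sum b_i(b_i+1)/2$.
\end{Lem}

\textbf{Proof.} Let $I$ be the space of germs whose pull-back has divisor at least $\sum b_iE_i$. It is cut out by successively requiring a local section to vanish to order $b_i$ at the $i$th center. Hence its codimension is at most $\sum b_i(b_i+1)/2$. Every element of $I$ meets the branch with multiplicity at least $x=\sum m_ib_i$. So germs realizing the distinct elements of $S_K\cap[0,x)$ are linearly independent modulo $I$.
\hfill$\Box$

\subsection{The obstruction}

\begin{Prop}\label{necessary}
Let $L$ be any $L$-space knot and let $K=K_1\#\cdots\#K_s$ be a connected sum of algebraic knots. An optimal cobordism from $K$ to $L$ implies~\eqref{semi}, and~\eqref{semi} implies
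\begin{equation}\label{mult}
R_L\Big(\sum_im_ib_i\Big)\leqslant\sum_i\frac{b_i(b_i+1)}{2}\quad\text{for all }b_1,\cdots,b_r\in\mathbb{Z}_{\geqslant0}.
\end{equation}
\end{Prop}

\textbf{Proof.} We use the concordance invariants $V_i$, $i\in\mathbb{Z}$. Here $-2V_i$ is the top grading of a class that is not $U$-torsion in the homology of the large surgery complex $A_i^-$. We need three properties.

(i) $V_i(J)=R_J(g(J)-i)$ for an $L$-space knot $J$ and all $i$~\cite{rational}.

(ii) $V_i(J)=0$ for $i\geqslant g_4(J)$~\cite{Rasmussen}.

(iii) $V_{i+j}(J\#J')\leqslant V_i(J)+V_j(J')$~\cite{BCG}. This holds for all integers $i,j$, because $A_i^-(J)\otimes A_j^-(J')$ lies in $A_{i+j}^-(J\#J')$.

Let $h=g(L)-g(K)$ and suppose $g_4(L\#-K)=h$. The knot $L$ is concordant to $K_1\#\cdots\#K_s\#(L\#-K)$, and $g(L)-\sum x_j=\sum(g(K_j)-x_j)+h$. Hence
$$R_L\Big(\sum_j x_j\Big)\leqslant\sum_jV_{g(K_j)-x_j}(K_j)+V_h(L\#-K)=\sum_jR_{K_j}(x_j).$$
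The second implication follows by applying Lemma~\ref{local} to each summand.
\hfill$\Box$

\subsection{Knots of affine type}

For an iterated torus knot $L$, put
$$\delta_0=p_1\cdots p_m,\qquad\delta_i=q_ip_{i+1}\cdots p_m\quad(1\leqslant i\leqslant m).$$
If $L$ is an $L$-space knot, then $S_L=\langle\delta_0,\cdots,\delta_m\rangle$ by Wang's cabling formula $S_{J_{p,q}}=pS_J+q\mathbb{Z}_{\geqslant0}$~\cite{Wang}. The same generators occur in the theory of curves with one place at infinity. In the next statement, existence is due to Sathaye and Stenerson~\cite{SS}, and Moh's pencil theorem~\cite{Moh} allows us to take a general, hence smooth, fiber of the polynomial. Part (ii) is the theorem of Abhyankar and Moh~\cite{AM}. For (i) and (iii) see~\cite{Neumann,Suzuki}.

\begin{Fact}\label{AMfact}
Suppose that $L$ is of affine type and that $p_i\delta_i\in\langle\delta_0,\cdots,\delta_{i-1}\rangle$ for $1\leqslant i\leqslant m$. Then there is a polynomial $f$ on $\mathbb{C}^2$ for which $C=\{f=0\}$ is a general fiber, is smooth with one place at infinity, and has the following properties.

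(i) The link at infinity of $C$ is $L$.

(ii) The pole orders at infinity of the nonzero regular functions on $C$ form the semigroup $\langle\delta_0,\cdots,\delta_m\rangle$.

(iii) Let $X\to\mathbb{CP}^2$ be the minimal sequence of blow-ups after which the closure $\overline{C}$ and the divisor $D=X\setminus\mathbb{C}^2$ have normal crossings. Then $\overline{C}$ meets $D$ once, on a component $D_0$ along which $f$ has a pole of order $p_mq_m$.
\end{Fact}

\begin{Prop}\label{model}
Let $L$ be an $L$-space iterated torus knot of affine type. Then Fact~\ref{AMfact} applies to $L$, and $\overline{C}$ has genus $g(L)$. The class $\Lambda=[\overline{C}]$ is a combination of all the components $D_i$ of $D$ with positive coefficients, and
$$\Lambda^2=p_mq_m,\qquad\Lambda^2+c_1\cdot\Lambda=2\kappa(L)+2.$$
\end{Prop}

\textbf{Proof.} We have $p_1\delta_1=q_1\delta_0$. For $i\geqslant2$, let $L'$ be the knot given by the first $i-1$ cablings. By Hom's theorem~\cite{Hom}, $L'$ is an $L$-space knot and $q_i\geqslant p_i(2g(L')-1)\geqslant2g(L')$. So $q_i\in S_{L'}$. Multiplying by $p_i\cdots p_m$ gives $p_i\delta_i\in\langle\delta_0,\cdots,\delta_{i-1}\rangle$.

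By (ii), $S_L$ is the Weierstrass semigroup of $\overline{C}$ at infinity. It has $g(L)$ gaps, so $\overline{C}$ has genus $g(L)$.

We have $\Lambda=\sum\lambda_iD_i$, where $\lambda_i$ is the pole order of $f$ along $D_i$. Since the fiber is general, $\lambda_i\geqslant0$. Also $\Lambda^2=\lambda_0=p_mq_m$. If some $\lambda_i$ vanished, then by connectedness of $D$ we could choose such a $D_i$ adjacent to a component with positive coefficient. This would give $\Lambda\cdot D_i>0$ with $i\neq0$, contrary to (iii). The last formula is adjunction.
\hfill$\Box$

Let $H$ be the pull-back of the class of a line. It is nef, it is a nonnegative combination of the $D_i$, and $c_1\cdot H=3$. The $D_i$ form a basis of $\mathrm{Pic}(X)=H_2(X)$.

\begin{Lem}\label{RR}
If $B\in H_2(X)$ and $B\cdot H\geqslant0$, then
$$R_L(\Lambda\cdot B+1)\geqslant\frac{B^2+c_1\cdot B}{2}+1-h^0(X,B-\Lambda).$$
\end{Lem}

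\textbf{Proof.} Since $(-c_1-B)\cdot H<0$, Serre duality gives $h^2(X,B)=0$. By Riemann--Roch, $h^0(X,B)\geqslant(B^2+c_1\cdot B)/2+1$.

Write $B=\sum\beta_iD_i$, so that $\beta_0=\Lambda\cdot B$. Sections of $B$ are polynomials, and their restrictions to $C$ have pole order at most $\beta_0$ at infinity. The kernel of the restriction map is $H^0(X,B-\Lambda)$. The image has a basis with distinct pole orders, all of which lie in $S_L\cap[0,\beta_0]$.
\hfill$\Box$

\section{Construction of Optimal Cobordisms}

\subsection{Review of pseudoholomorphic curves}

Let $Y$ be an iterated blow-up of $\mathbb{CP}^2$ with a K\"ahler form $\omega$. A \emph{$J$-curve} means the image of a simple $J$-holomorphic map from a closed connected Riemann surface. The following theorem combines the wall crossing formula for Seiberg--Witten invariants with Taubes' existence theorem.

\begin{Thm}\label{Taubes}\emph{(\cite{LL1,LL2,Taubes})}
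Let $A\in H_2(Y)$ satisfy $A\cdot H\geqslant0$ and $A^2+c_1\cdot A\geqslant2$. For any $\omega$-compatible $J$ and any $y\in Y$, there are distinct $J$-curves $\Sigma_i$, one of which contains $y$, and positive integers $\ell_i$ such that $A=\sum\ell_i[\Sigma_i]$.
\end{Thm}

We also use the following standard properties~\cite{McDuff,MS}.

\begin{Fact}\label{standard}
(i) Distinct $J$-curves meet in finitely many points, each of which counts positively.

(ii) A $J$-curve $\Sigma$ of geometric genus $g$ has index $2(c_1\cdot\Sigma+g-1)$. By the adjunction inequality, this is at most $\Sigma^2+c_1\cdot\Sigma$.

(iii) Let $U\subset Y$ be open. For a generic compatible $J$ equal to the complex structure outside $U$, every $J$-curve that meets $U$ has nonnegative index, and only countably many of them have index $0$.

(iv) A finite union of $J$-curves has a $C^1$-small perturbation that is immersed, has only transverse double points, and is holomorphic for some tame almost complex structure. Any of the double points can then be smoothed symplectically.
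\end{Fact}

\subsection{A smoothing lemma}

The cycle in Theorem~\ref{Taubes} can have multiple components of very negative square, so we cannot expect an embedded $J$-curve. A symplectic surface is enough for us. Closely related smoothing arguments appear in~\cite{LU,MO}.

\begin{Lem}\label{smoothing}
Let $\Sigma_1,\cdots,\Sigma_n$ be closed connected embedded symplectic surfaces in $Y$ with no triple points. Suppose that at each double point the tangent planes are distinct complex lines for some tame complex structure. Let $A=\sum\ell_i[\Sigma_i]$ with $\ell_i\in\mathbb{Z}_{\geqslant0}$, and suppose that $A\cdot\Sigma_i\geqslant0$ for all $i$. Then $A$ is represented by an embedded symplectic surface that misses the double points and meets each $\Sigma_i$ transversally and positively.
\end{Lem}

\textbf{Proof.} Mark $A\cdot\Sigma_i$ points on $\Sigma_i$, away from the double points. Around the double points and marked points choose disjoint charts $(z,w)$ in which the surfaces are coordinate axes. At a marked point, let the surface be $\{z=0\}$. We arrange that the complex structure of each chart is tame at the origin, and then shrink the chart until it is tame everywhere.

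Choose tubular neighborhoods of the $\Sigma_i$ that agree with the coordinate projections in these charts. Their tautological sections give a complex line bundle $\mathcal{L}$, with Chern class dual to $A$, and a section $\sigma$ that vanishes to order $\ell_i$ along $\Sigma_i$ and nowhere else. In suitable trivializations, $\sigma=z^{\ell_i}w^{\ell_j}$ at a double point and $\sigma=z^{\ell_i}$ at a marked point.

The degree of $\mathcal{L}$ on the connected surface $\Sigma_i$ equals the number of marked points on it. So there is a smooth section $\theta$ of $\mathcal{L}$ that equals $1$ in the double point charts, equals $w$ in the marked point charts, and has no other zeros on $\bigcup\Sigma_i$. For small $\epsilon>0$, put $F=\{\sigma=\epsilon\theta\}$.

In the charts, $F$ is $\{z^{\ell_i}w^{\ell_j}=\epsilon\}$ or $\{z^{\ell_i}=\epsilon w\}$. These are smooth complex curves, possibly empty, and so they are symplectic. They miss the double points and meet the $\Sigma_i$ transversally and positively.

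Outside slightly smaller charts, $F$ converges to the union of the $\Sigma_i$ with $\ell_i>0$. Near a point of such a surface, with normal coordinate $z$, its equation is $z^{\ell_i}=\epsilon u(z,w)$ for a smooth nowhere zero function $u$. This splits into the $\ell_i$ equations
$$z=\zeta\,\epsilon^{1/\ell_i}\,u(z,w)^{1/\ell_i},\qquad\zeta^{\ell_i}=1.$$
By the implicit function theorem, they define disjoint graphs over $\Sigma_i$ that miss $\Sigma_i$ and converge to it in $C^1$, with its orientation. By compactness, this part of $F$ is also symplectic for small $\epsilon$. Finally, $F$ is the transverse zero set of a section of $\mathcal{L}$, so it represents $A$.
\hfill$\Box$

\subsection{The criterion}

In view of Proposition~\ref{necessary}, the following statement completes the proof of Theorem~\ref{main}.

\begin{Thm}\label{sufficient}
Let $K$ and $L$ be as in Theorem~\ref{main}, so that in particular $\kappa(K)\leqslant\kappa(L)$. If~\eqref{mult} holds, then there is an optimal cobordism from $K$ to $L$.
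\end{Thm}

\textbf{Proof.} Take $X$, $D$ and $\Lambda$ from Proposition~\ref{model}. Place branches with links $K_1,\cdots,K_s$ at distinct points of $\mathbb{C}^2\subset X$, and let $Y\to X$ resolve them. Let $\mathcal{S}\subset Y$ be the union of $D$ and the new exceptional divisors. Put
$$A=\Lambda-\sum_im_iE_i.$$
The class $A$ has intersection number $1$ with $D_0$ and with the last exceptional curve of each branch. It has intersection number $0$ with the other components of $\mathcal{S}$. By~\eqref{kappa} and Proposition~\ref{model},
$$A^2+c_1\cdot A=2(\kappa(L)-\kappa(K))+2\geqslant2.$$

We will use the following observation twice. A nonempty $J$-curve or symplectic surface that has only positive, isolated intersections with $\mathcal{S}$ must meet $D$. Otherwise its class would be $-\sum b_iE_i$. Each $E_i$ is an effective combination of components of $\mathcal{S}$, so all $b_i\geqslant0$ and the symplectic area would not be positive.

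Let $U$ be a union of small open spherical shells, one around each of the $s$ points. Choose $J$ as in Fact~\ref{standard}(iii). The components of $\mathcal{S}$ are then $J$-curves. Choose a point $y\notin\mathcal{S}$ that lies on no index $0$ curve meeting $U$. Theorem~\ref{Taubes} gives $A=\sum\ell_i[\Sigma_i]$, with $y$ on one of the $\Sigma_i$.

We claim that $A\cdot\Sigma\geqslant0$ for each $\Sigma$ among the $\Sigma_i$.

This is known if $\Sigma\subset\mathcal{S}$, so suppose otherwise. Write $[\Sigma]=B-\sum b_iE_i$ with $B\in H_2(X)$. Positivity of intersections gives $b_i\geqslant0$ and $B\cdot H\geqslant0$. Since $\Sigma$ meets $D$ and all coefficients of $\Lambda$ are positive, $\Lambda\cdot\Sigma=\Lambda\cdot B>0$. We must show that
$$\Lambda\cdot B\geqslant x:=\sum_i m_ib_i.$$
This is clear if all $b_i=0$. If not, $\Sigma$ meets both $D$ and an exceptional divisor, so it meets $U$. Put $n=\sum b_i(b_i+1)/2$. By Fact~\ref{standard}(ii) and (iii),
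\begin{equation}\label{index}
\frac{B^2+c_1\cdot B}{2}=n+\frac{\Sigma^2+c_1\cdot\Sigma}{2}\geqslant n,
\end{equation}
and the inequality is strict if $y\in\Sigma$. There are two cases.

If $h^0(X,B-\Lambda)=0$, then Lemma~\ref{RR} and~\eqref{index} give $R_L(\Lambda\cdot B+1)\geqslant n+1$.

Suppose instead that $B-\Lambda$ is effective. The class $\Lambda$ is nef, so $\Lambda\cdot B\geqslant\Lambda^2$. On the other hand,
$$\Lambda^2=\Lambda\cdot A=\sum_i\ell_i\,\Lambda\cdot\Sigma_i.$$
All terms are nonnegative, and those with $\Sigma_i\not\subset\mathcal{S}$ are positive. Hence $\Sigma$ is the only $\Sigma_i$ not contained in $\mathcal{S}$, and its coefficient is $1$. In particular $y\in\Sigma$. Moreover, $\Lambda-B$ is an effective combination of the $D_i$. As its negative is also effective, $B=\Lambda$ and $h^0(X,B-\Lambda)=1$. Lemma~\ref{RR} and the strict form of~\eqref{index} again give $R_L(\Lambda\cdot B+1)\geqslant n+1$.

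In both cases,~\eqref{mult} gives $R_L(x)\leqslant n<R_L(\Lambda\cdot B+1)$. Since $R_L$ is nondecreasing, $x\leqslant\Lambda\cdot B$. This proves the claim.

Apply Fact~\ref{standard}(iv) to the union of $\mathcal{S}$ and the $\Sigma_i$, and smooth the self-intersections of each component. No homology class changes. The normal crossing configuration $\mathcal{S}$ changes at most by an ambient isotopy, and we keep its name. Give coefficient $0$ to the components of $\mathcal{S}$ that are not among the $\Sigma_i$. By the claim, Lemma~\ref{smoothing} gives an embedded symplectic surface $F$ in the class $A$ that meets $\mathcal{S}$ transversally and positively.

Thus $F$ meets $\mathcal{S}$ in exactly $s+1$ points: one on $D_0$, and one on the last exceptional curve of each branch. By the observation above, every component of $F$ meets $D$. So $F$ is connected, and adjunction gives
$$g(F)=1+\frac{A^2-c_1\cdot A}{2}=g(L)-\sum_i\frac{m_i(m_i-1)}{2}=g(L)-g(K).$$

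Remove a thin open regular neighborhood of $\mathcal{S}$. What remains is a large ball in $\mathbb{C}^2$ with $s$ small balls removed. On the $j$th inner sphere, $F$ cuts out a meridian of the last exceptional curve, which is $K_j$. On the outer sphere it cuts out a meridian of $D_0$, as $\overline{C}$ does, and this is $L$. Join the inner spheres by $s-1$ disjoint arcs in $F$ and remove neighborhoods of the arcs. The result is a cobordism in $S^3\times[0,1]$ from $K$ to $L$ of genus $g(F)$.
\hfill$\Box$

\section{Two Families of Nonalgebraic $L$-space Knots}

The cable $(T_{2,3})_{p,q}$ is an $L$-space knot when $q>p$~\cite{Hedden}, and it is of affine type when $q<6p$. So Theorem~\ref{sufficient} applies to both $M_p$ and $J_k$.

\subsection{The knots $M_p$}\mbox{}

\textbf{Proof of Theorem~\ref{universal}.} We have $g(M_p)=p+p(p-1)/2=p(p+1)/2$, so $\kappa(M_p)=p(p+1)/2$. It remains to verify~\eqref{mult}.

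The elements of $S_{M_p}$ are the numbers $pa+(p+1)j$ with $a\in\langle2,3\rangle$ and $j\geqslant0$. Such a number is at least $p(a+j)$. For $u\geqslant1$ there are $u$ pairs with $a+j=u$. Hence
$$R_{M_p}(pt)\leqslant1+\frac{t(t-1)}{2}\quad\text{for every integer }t\geqslant1.$$

Let $b_i\geqslant0$ be integers, not all zero, and put $n=\sum b_i(b_i+1)/2$. Let $\mu$ and $\beta$ be the Euclidean norms of $(m_i)$ and $(b_i)$. By~\eqref{kappa}, $\mu^2+\mu\leqslant2\kappa(K)\leqslant p(p+1)$, so $\mu\leqslant p$. With $t=\lceil\beta\rceil$, the Cauchy--Schwarz inequality gives $\sum m_ib_i\leqslant pt$. Also $2n\geqslant\beta^2+\beta>t(t-1)$. Since $n$ is an integer,
$$R_{M_p}\Big(\sum_im_ib_i\Big)\leqslant1+\frac{t(t-1)}{2}\leqslant n.$$
The conclusion follows from Theorem~\ref{sufficient}.
\hfill$\Box$

\textbf{Proof of Corollary~\ref{CA}.} The lower bound comes from $\tau$. For the upper bound, we may assume that $\kappa(K)\geqslant\kappa(K')$ and that $K$ is nontrivial. Let $p$ be the least positive integer with $p(p+1)/2\geqslant\kappa(K)$. By~\eqref{kappa}, $2\leqslant p\leqslant\pi(K)$. Therefore
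$$g(M_p)<\kappa(K)+p\leqslant g(K)+2\pi(K).$$
Both knots have optimal cobordisms to $M_p$. Hence
$$d(K,K')\leqslant2g(M_p)-g(K)-g(K')<g(K)-g(K')+4\pi(K),$$
as required.
\hfill$\Box$

The next proposition shows that the knots $M_p$ in Theorem~\ref{universal} cannot be replaced by algebraic knots, even asymptotically.

\begin{Prop}\label{noalg}
For every algebraic knot $L$ there is a torus knot $K$ with no optimal cobordism to $L$ and with $\kappa(K)\leqslant(2^{-1/2}+o(1))\,\kappa(L)$, where $o(1)\to0$ as $g(L)\to\infty$.
\end{Prop}

\textbf{Proof.} Let $s_1<s_2$ be the two least positive elements of $S_L$. Since $L$ is algebraic, $s_1s_2\leqslant\delta_0\delta_1\leqslant p_mq_m\leqslant2\kappa(L)$. Put $u=\lfloor s_2/2\rfloor+1$.

The knot $T_{s_1+1,s_1+2}$ violates~\eqref{mult} with $b=(1,0,\cdots)$. The knot $T_{u,2u+1}$ violates it with $b=(1,1,0,\cdots)$. Their values of $\kappa$ are $s_1^2/2+O(s_1)$ and $s_2^2/4+O(s_2)$. As $s_2\leqslant2s_1$, both errors are $O(\sqrt{\kappa(L)})$. The smaller of the two main terms is at most their geometric mean $s_1s_2/\sqrt8$, which is at most $\kappa(L)/\sqrt2$.
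\hfill$\Box$

\subsection{The knots $J_k$}\mbox{}

\textbf{Proof of Corollary~\ref{Jk}.} Abbreviate $R=R_{J_k}$. The multiplicities of $T_{n,n+1}$ are $n,1,\cdots,1$, and $R(x+1)\leqslant R(x)+1$. So~\eqref{mult} is equivalent to
\begin{equation}\label{Jcond}
R(bn)\leqslant b(b+1)/2\quad\text{for all }b\geqslant1.
\end{equation}
The semigroup $S_{J_k}=\langle2k-1,2k,3k\rangle$ has the seven elements
$$0,\ 2k-1,\ 2k,\ 3k,\ 4k-2,\ 4k-1,\ 4k$$
in $[0,4k]$. If $3n>4k$, then~\eqref{Jcond} fails for $b=3$, and Proposition~\ref{necessary} rules out an optimal cobordism.

Now let $3n\leqslant4k$. Since $k\geqslant20$,
$$\kappa(T_{n,n+1})=\frac{n(n+3)}{2}\leqslant\frac89k^2+2k\leqslant k^2-1=\kappa(J_k).$$
The elements of $S_{J_k}$ are $kt-j$, where $t=a+2j$, $a\in\langle2,3\rangle$ and $j\geqslant0$. The number of pairs $(a,j)$ with $t\leqslant T$ is $T^2/4+T/2+1$ for even $T$, and $(T+1)^2/4$ for odd $T$. Since $kt-j\geqslant t(k-\frac12)$, an element less than $bn$ has $t<1.37b$.

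For $b\geqslant10$ this gives
$$R(bn)\leqslant\frac{(1.37b)^2}{4}+\frac{1.37b}{2}+1\leqslant\frac{b(b+1)}{2}.$$
For $b=1,\cdots,9$ it gives the bounds $1,3,7,9,13,21,25,31,43$. These imply~\eqref{Jcond} except for $b=3$, and there $R(3n)\leqslant R(4k)=6$. So Theorem~\ref{sufficient} applies.
\hfill$\Box$

Our argument needs the compactification $X$, which comes from the inequalities $q_{i+1}<p_iq_ip_{i+1}$. The following question remains.

\begin{Q}
Does Theorem~\ref{main} hold for every $L$-space iterated torus knot $L$?
\end{Q}

\end{document}
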